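# Minimum-Size Quality Meshing: Parallel Approximation and Hardness

Claude

*Autonomous unpublished manuscript*

## Abstract

Provably good mesh generators produce meshes whose size is within a large constant factor of the minimum. We show that this factor can be replaced by $1+\varepsilon$ with no loss of element quality. Given a planar domain without acute angles and a bound $\alpha<20.7^\circ$, our algorithm returns a triangulation whose angles are all at least $\alpha$ and whose size is at most $1+\varepsilon$ times that of any other such triangulation. For periodic point sets in any fixed dimension, we obtain the same guarantee for Delaunay meshes with any radius-edge bound above $1$, with or without a ban on slivers. For fixed $\varepsilon$, the parallel time is polylogarithmic and the work is polynomial in $L/s$, the ratio of the diameter of the domain to its smallest feature size. We also show that exact minimization is NP-hard, even when $L/s$ is polynomially bounded. The main tool is a theorem for splicing two good meshes without creating a single bad element.

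## 1. Introduction

A mesh should have well-shaped elements, and as few of them as possible. Bern, Eppstein and Gilbert [BEG] and Ruppert [Rup] showed that both demands can be met up to a constant factor. In particular, Ruppert's Delaunay refinement meshes any planar domain without acute angles so that all angles are at least $\alpha$, for any $\alpha<20.7^\circ$. Its output is at most a constant times larger than the smallest triangulation with that angle bound. Spielman, Teng and Üngör [STÜ] obtained this guarantee in parallel time polylogarithmic in $L/s$. Later work has lowered the running times, but the size guarantee has remained a constant factor.

This paper determines how close to the true minimum one can get. Our algorithm has three steps.

1. Build a fine, slowly graded reference mesh by parallel Delaunay refinement.
2. Freeze its elements along the walls of a shifted quadtree.
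3. Remesh each piece between the walls optimally, all pieces in parallel.

We prove the following.

- In the setting of Ruppert's theorem, the output has all angles at least $\alpha$ and at most $1+\varepsilon$ times the minimum number of vertices. The minimum is over all triangulations with this angle bound, Delaunay or not (Theorem 12).
- The same factor holds for Delaunay meshes of periodic point sets in $\mathbb R^d$, for every radius-edge bound $\beta>1$. One may also forbid slivers (Theorem 12).
- For fixed $\varepsilon$, the algorithm takes $\operatorname{polylog}(L/s)$ parallel time and $\operatorname{poly}(L/s)$ work. It is therefore a polynomial-time approximation scheme whenever $L/s$ is polynomially bounded, for example for integer coordinates of polynomial magnitude.
- For sufficiently small fixed $\alpha$, finding the exact minimum is NP-hard on such inputs (Theorem 16).

The difficulty is to show that the frozen walls cost little. We must join an unknown optimal mesh to the reference mesh, and the optimal mesh may meet the quality bound with equality everywhere. There is then no slack for a transition layer. We show that a suitable largest-first refinement never creates a bad element, even when the starting mesh is tight and its boundary edges are encroached (Theorem 9). This lets us make the optimal mesh so fine near the walls that it can be cut and spliced (Theorem 11).

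The constants in our analysis are large, and the algorithm is not meant to be practical.

### 1.1 Motivation and Related Work

The size of a mesh governs the cost of every computation later run on it. The known size guarantees [BEG, Rup, MV, She] compare both the output and the optimum with an integral of the local feature size. Mitchell [Mit] reduced the resulting planar factor to $O(1/\alpha)$ and showed that this dependence is tight for such a comparison. A ratio near $1$ therefore needs a different argument.

The gap matters in practice. Off-centers [Üng] save about 40% of the Steiner points in experiments reported in [HÜ], and locally optimal Steiner points [EÜ] pursue the same goal. Minimizing Steiner points under a related angle condition was the subject of the 2025 CG:SHOP challenge [FKKS]. We know of no earlier approximation scheme or hardness proof for minimum-size meshes with a lower bound on angles.

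Running time is better understood. There are fast parallel algorithms [BET, MTTW, STÜ, HMP2] and optimal or nearly optimal sequential ones [HÜ, HMP1, MPS]. All use far less work than ours, and all guarantee size only up to a constant factor.

We use several earlier ideas. Refinement to a prescribed spacing is due to Chew [Ch1], the treatment of encroachment to Ruppert [Rup], and the parallel insertion of independent sets to [MTTW, STÜ]. Miller [Mil] used a largest-first order to bound running time. That insertions do not worsen an existing edge is observed in [STÜ]. We avoid slivers by the picking method of Chew [Ch2] and Li and Teng [LT], with a face-by-face condition similar to that of [BDG]. Shifted decompositions come from Hochbaum and Maass [HM] and Arora [Aro].

## 2. Preliminaries

### 2.1 Input Domain

We treat the two kinds of input analyzed in [STÜ] together. The *radius-edge ratio* of a simplex $\tau$ is its circumradius $R(\tau)$ divided by the length of its shortest edge.

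**Planar domains.** Here $d=2$ and $\Omega$ is a polygon, possibly with holes, whose boundary curves are disjoint. It comes with a planar straight line graph that contains $\partial\Omega$ and may have isolated vertices. The edges of this graph are called *segments*. Segments that share an endpoint meet at an angle of at least $90^\circ$.

A *mesh* is a triangulation of $\Omega$ in which each input vertex is a vertex and each segment is a union of edges, called *subsegments*. Fix $\beta>\sqrt2$ and put $\alpha=\arcsin\frac1{2\beta}$. A mesh is *good* if all its angles are at least $\alpha$. Equivalently, all its radius-edge ratios are at most $\beta$.

**Periodic point sets.** Here $\Omega=\mathbb R^d/\mathbb Z^d$ with $d\ge2$. The input is a finite set of points, and statements about segments are vacuous. Fix $\beta>1$ and $0\le\sigma\le\sigma_0$, where $\sigma_0=\sigma_0(\beta,d)>0$ is given by Lemma 8.

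A simplex is *thick* if each of its $k$-dimensional faces $F$ has volume at least $(\sigma\operatorname{diam}F)^k$. A *good* mesh is the Delaunay subdivision of a superset of the input, provided that all its cells are thick simplices of radius-edge ratio at most $\beta$. For $\sigma>0$ this bounds the aspect ratio.

In both cases $|T|$ denotes the number of vertices of $T$, and $\mathrm{OPT}$ is the minimum of $|T|$ over good meshes.

Let $\varrho$ be the shortest-path distance in $\Omega$. Balls $B(x,r)$ and Lipschitz conditions refer to $\varrho$. The *features* of $T$ are its vertices and the input segments. Let $\varphi_T(x)$ be the least $r$ such that $B(x,r)$ meets two disjoint features of $T$. If only the input vertices are used, this is the *local feature size* $f(x)$. Both functions are 1-Lipschitz, and $\varphi_T\le f$.

Let $s=\min f$. Let $L$ be the Euclidean diameter of a planar domain, and $L=1$ for the torus. Put $\Delta=2+L/s$.

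For periodic inputs we assume $f\le1/100$, so that no cell meets its own translates. This can be arranged by taking a bounded block of copies of the unit cube as the period cell.

The letters $c,C$ denote positive constants that depend only on $\beta$ and $d$.

### 2.2 Delaunay Triangulation

A *Delaunay mesh* is a constrained Delaunay triangulation in the planar case, and the Delaunay subdivision in the periodic case. Segments block visibility. We use the following standard facts; see [CDS].

**(D1)** A constrained Delaunay triangulation maximizes the smallest angle among meshes with the same vertices. Any set of non-overlapping constrained Delaunay triangles extends to one. A triangulation that is locally Delaunay at every facet is Delaunay.

**(D2)** Inserting a point replaces the visible cells whose open circumballs contain it by a fan around the point. When a subsegment is split, its two sides are updated independently.

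**(D3)** Suppose no vertex in an open disk is visible from a point $o$ of the disk. Then every subsegment visible from $o$ inside the disk crosses the disk completely.

**(D4)** The *visible circumball* of a cell $\tau$ is the closure of the part of its circumball that is visible from the interior of $\tau$. By (D3) it is convex, and it has no vertex in the open circumball. Each of its points $z$ lies in the closed circumball of every cell crossed by a straight walk from the interior of $\tau$ to $z$.

For $y$ not on a segment, let $D(y)$ be the distance to the nearest vertex visible from $y$. If $y$ lies in the visible circumball of a cell, then $D(y)$ is at least the distance from $y$ to the circumsphere.

The next lemma collects known properties of good meshes [Rup, MTTW]. We include a proof because we need constants that do not depend on $\sigma$.

**Lemma 1.** *Let $T$ be a good mesh with vertex set $V$.*

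*(a) If $x\in\tau$, then $\varphi_T(x)\le\operatorname{diam}\tau\le2R(\tau)\le C\varphi_T(x)$.*

*(b) Each vertex $v$ lies in at most $C$ simplices, and their union contains $B(v,c\varphi_T(v))$.*

*(c) A ball $B(x,r)$ with $r\le\varphi_T(x)$ has volume at least $cr^d$. A cube of side $\ell$ contains at most $C(1+\ell/r)^d$ vertices at which $\varphi_T\ge r$.*

*(d) If $X^+$ is the union of the simplices that meet $X$, then*
$$|V\cap X|\le C\int_{X^+}\varphi_T^{-d},\qquad \int_X\varphi_T^{-d}\le C\,|V\cap X^+|.$$

*Proof.* In the plane, at most $2\pi/\alpha$ triangles meet at a vertex, so they have comparable diameters. This gives (b). Let $g$ be the piecewise linear function whose value at each vertex is the length of the shortest edge there. It is $C$-Lipschitz and comparable to the diameter on each triangle.

Given disjoint features $F$ and $F'$, interpolate the value $1$ at the vertices on $F$ and $0$ at all other vertices. The result equals $1$ on $F$ and $0$ on $F'$, and its gradient is at most $C/g$. So $B(x,cg(x))$ cannot meet both features, which gives (a).

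In the periodic case, let $t(\omega)$ be the distance from a vertex $v$ to the boundary of its Voronoi cell in direction $\omega$. The facet dual to an edge $vw$ lies within distance $\beta|vw|$ of $v$, in a hyperplane at distance $|vw|/2$. Hence $\log t$ is $2\beta$-Lipschitz on the unit sphere. So every simplex at $v$ has circumradius at most $C\varphi_T(v)$, and packing bounds the degree.

Now let $x=\sum\lambda_iv_i$ be a point of $\tau$, with $\lambda_0$ the largest weight. Let $\tau$ have circumcenter $y$ and circumradius $R$. Then
$$R^2-|xy|^2=\sum_{i<j}\lambda_i\lambda_j|v_iv_j|^2\ge cR\,|xv_0|.$$
Every vertex other than $v_0$ is therefore at distance at least $\max\{c|xv_0|,\ \varphi_T(v_0)-|xv_0|\}\ge cR$ from $x$. This gives (a) and (b).

The volume bound in (c) is clear on the torus. In the plane it holds because $x$ lies in a good triangle of diameter at least $r$. The rest of (c), and (d), follow because the balls $B(v,c\varphi_T(v))$ are disjoint. ∎

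## 3. Sequential Refinement of a Good Mesh

In this section we show that a good mesh can be refined to any slowly varying size and stay good.

Fix $\kappa$ with $1/\beta<\kappa<1/\sqrt2$ in the planar case, and $1/\beta<\kappa<1$ in the periodic case. Then fix $\delta\le1/100$, sufficiently small in terms of $\beta$ and $\kappa$, and put $\theta=\delta/16$. A *sizing function* is a positive $\delta$-Lipschitz function $h$ on $\Omega$. We write $m_I$ for the midpoint of a subsegment $I$.

### 3.1 A Generic Algorithm

**Definition 2 (Run).** A *run* for $h$ starts from a Delaunay mesh and applies steps of two kinds.

- A *split* inserts the midpoint of a subsegment $I$ with $|I|>2\kappa h(m_I)$.
- A *free step at level $\lambda\ge0$* inserts a point $x$, not on a segment, with $D(x)\ge(1-\delta)(h(x)+\lambda)$. It is allowed only if every subsegment satisfies $|I|\le2\kappa(h(m_I)+\lambda)$. In the periodic case, $x$ must also obey the picking rule of Section 3.3.

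The run is *complete* if at its end no split is possible and $D\le(1+\delta)h$ everywhere.

> **Algorithm 1: Greedy Refinement**
>
> **Input:** a Delaunay mesh $T$ and a sizing function $h$.
>
> 1. Let $\lambda$ be the larger of $\sup_y\,(D(y)-h(y))$ and $\max_I\,\big(|I|/(2\kappa)-h(m_I)\big)$.
> 2. If $\lambda\le0$, stop.
> 3. If a subsegment attains $\lambda$, split it. Otherwise make a free step at level $\lambda$.
> 4. Return to step 1.

Suppose all subsegments satisfy $|I|\le2\kappa(h(m_I)+\lambda)$, and put $r=h(x)+\lambda$. A subsegment of half-length $H$ at distance at most $e$ from $x$ has $H\le\kappa(r+\delta e+\delta H)$. Hence
$$H\le\frac{\kappa(r+\delta e)}{1-\delta}.\tag{1}$$

**Lemma 3.** *Let a free step at level $\lambda$ insert $x$, and let $r=h(x)+\lambda$. Then every subsegment $I$ has $\varrho(x,I)\ge r/\sqrt2$ and $\varrho(x,I)>|I|/2$.*

*Proof.* Suppose the nearest subsegment is at distance $e<r/\sqrt2$. By (D3), its half-length is at least
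$$\sqrt{D(x)^2-e^2}\ge r\sqrt{(1-\delta)^2-1/2}.$$
This contradicts (1), since $\kappa<1/\sqrt2$. For a subsegment at distance $e\ge r/\sqrt2$, inequality (1) gives $H<e$. ∎

Thus each free point $x$ is at Euclidean distance at least $h(x)/\sqrt2$ from all earlier vertices. Each split produces subsegments of length at least $\kappa\min h$. So every run is finite, and Algorithm 1 produces a complete run.

**Definition 4 (Clear).** A vertex $u$ *encroaches* a subsegment $I$ if it is not an endpoint of $I$, lies in the closed disk with diameter $I$, and has $\varrho(u,I)\le|I|/2$. The subsegment is *clear* if no vertex encroaches it and $|I|<f(m_I)$.

**Lemma 5.** *The following hold throughout a run that starts from $T$.*

*(a) If $u$ encroaches a subsegment of the segment $S$, then every ball $B(x,r)$ that contains $u$ and meets $S$ has $r\ge\varphi_T(x)$.*

*(b) A clear subsegment stays clear, and its halves are clear.*

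*(c) Every edge has length at least $\min\{\kappa h(v),\varphi_T(v)\}$ for one of its endpoints $v$.*

*(d) If $h\ge\theta\varphi_T$ and the run ends in a good mesh $T'$, then $\varphi_{T'}\ge c\varphi_T$.*

*Proof.* A vertex that encroaches half of $I$ also encroaches $I$. So by Lemma 3, free points never encroach. By the angle assumption, no point of $S$, or of a segment that touches $S$, encroaches a subsegment of $S$. An encroaching vertex is therefore a vertex of $T$ off $S$, or lies on a segment disjoint from $S$. This proves (a). It also proves (b), because the second alternative forces $f(m_I)\le|I|$.

Claim (c) is immediate for an edge between two vertices of $T$. Any other edge $uv$ is created when its later endpoint $v$ is inserted. If $v$ is free, then $|uv|\ge(1-\delta)h(v)\ge\kappa h(v)$. If $v$ splits $I$, then either $|uv|\ge|I|/2>\kappa h(v)$, or $u$ encroaches $I$ and (a) applies.

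Claim (d) follows from (c) and Lemma 1(a). ∎

Wherever $h$ is small compared with the starting features, a complete run produces good elements, whatever the quality of the starting mesh.

**Lemma 6.** *Let a complete run lead from $T$ to $T'$, and suppose $h(x)\le\varphi_T(x)/100$. Then every subsegment of $T'$ through $x$ is clear. Every cell of $T'$ that contains $x$ has circumradius at most $2h(x)$, radius-edge ratio at most $\beta$, and at most one vertex of $T$.*

*Proof.* Subsegments that meet $B(x,10h(x))$ have length at most $2h(x)$. By Lemma 5(a), they are clear.

Let $\tau\ni x$ have circumcenter $y$. Walk straight to $y$ from $x$, or from an arbitrarily close interior point of $\tau$. Until a segment is met, each point $z$ of the walk has $|xz|\le D(z)\le(1+\delta)h(z)$. So the walk stays within distance $2h(x)$ of $x$.

If the walk meets a subsegment $I$, then $I$ cuts off a cap of the circumdisk that contains $\tau$ and is at most a half-disk. Some vertex of $\tau$ is not an endpoint of $I$, and that vertex encroaches $I$. This is impossible. So the walk reaches $y$, and
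$$R(\tau)\le D(y)\le(1+4\delta)h(x).$$

By Lemma 5(c), the edges of $\tau$ have length at least $\kappa(1-3\delta)h(x)$. The ratio is at most $\beta$ because $\kappa\beta>1$. Finally, $B(x,3h(x))$ contains $\tau$ and at most one vertex of $T$. ∎

### 3.2 Preserving the Radius-Edge Ratio

In the plane, call an edge *bad* if it is opposite an angle smaller than $\alpha$. In the periodic case, call it bad if it belongs to a cell whose circumradius exceeds $\beta$ times its length. A bad planar edge also has such a cell. In both cases, all radius-edge ratios are at most $\beta$ if and only if no edge is bad.

**Lemma 7.** *No step makes an existing edge bad. A step of Algorithm 1 creates no bad edge if it is*

*(i) a free step,*

*(ii) a split of a clear subsegment, or*

*(iii) any split in a good mesh.*

*Proof.* In the plane, a surviving edge gets a new opposite vertex only if that vertex lies in the old circumdisk, on the same side. So the opposite angle grows. In the periodic case, the Voronoi facet dual to the edge only shrinks. This proves the first claim.

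Let $x$ be the inserted point and let $r=h(x)+\lambda$. Consider a new cell $\tau$ with circumcenter $y$ and circumradius $R$. Suppose the radius from $x$ to $y$ starts inside the visible circumball, and follow it. If it meets no segment after leaving $x$, then $R\le D(y)\le h(y)+\lambda\le r+\delta R$. Thus
$$R\le r/(1-\delta).\tag{2}$$
Otherwise it first meets a subsegment at some distance $e\le R$. By (D3), that subsegment crosses the whole circumdisk, and it passes within $R-e$ of the center. Its half-length $H$ therefore satisfies
$$H^2\ge2Re-e^2\ge e^2.\tag{3}$$

*Free steps.* A bad new edge gives a cell with $R>\beta(1-\delta)r$, which contradicts (2). Inequality (3) contradicts Lemma 3. This proves (i).

*Splits.* Let $x$ be the midpoint of $ab$. Scale so that $|ab|=2$, and hence $r=1/\kappa$. Consider one side of $ab$, called the upper side, and let $abu$ be the old triangle there.

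**Claim.** Suppose the angle at $u$ is acute, and no segment meets the open upper half-disk of radius $\sin2\alpha$ about $x$. Then no new triangle on this side has an angle smaller than $\alpha$ opposite a new edge.

The open upper unit half-disk lies in the circumdisk of $abu$. So all new edges on this side have length at least $1$, and an offending triangle $\tau$ has $R>\beta$.

Suppose its circumcenter $y$ is not strictly above the line $ab$. Then $\tau$ lies in a cap that is at most a half-disk. The chord of this cap starts at $x$ and runs along a new subsegment, so by (D3) its length is at most $1$. At most one point of the cap is at distance $1$ or more from $x$. But $\tau$ has two such vertices, a contradiction.

So $y$ is above the line, and (2) or (3) holds. Inequality (2) fails because $R>\beta\kappa r$. In (3) we have $e\ge\sin2\alpha$, and $2Re-e^2$ increases with $e$ on $[0,R]$. Since $\sin\alpha<1/\sqrt8$, this gives
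$$H^2\ge2\beta\sin2\alpha-\sin^22\alpha=2\cos\alpha-\sin^22\alpha>1.4.$$
On the other hand, (1) and $e\le H$ give $H\le1/(1-2\delta)$. This contradiction proves the claim.

If $ab$ is clear, then the angle at $u$ is acute on each side, and no other segment comes closer than $1$ to $x$. The claim gives (ii).

For (iii), suppose first that the angle at $u$ is acute, so that $|xu|>1$. We verify the half-disk condition. Let $\gamma\ge\alpha$ be the angle of $abu$ at $a$. If $\gamma\ge2\alpha$, the edge $au$ is at distance at least $\sin2\alpha$ from $x$.

If $\gamma<2\alpha$, the angle assumption shows that $au$ is not a subsegment. So there is a good triangle $auw$ beyond it. The edge $aw$ makes an angle between $2\alpha$ and $\pi$ with $ax$, so its distance from $x$ is at least $\sin2\alpha$. Put $\psi=\angle xua$. Then $\psi<\gamma$, $\ |xu|\sin\psi=\sin\gamma$, and $|xu|\cos\psi\ge\cos\gamma$. The edge $uw$ makes an angle between $\psi+\alpha$ and $\pi$ with $ux$. Its distance from $x$ is therefore at least
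$$|xu|\sin(\psi+\alpha)\ge\sin(\gamma+\alpha)\ge\sin2\alpha.$$

The same argument applies at $b$. So the half-disk is covered by $abu$ and its neighbors across unconstrained edges, and the claim applies.

Now suppose the angle at $u$ is not acute, so that $|xu|\le1$. Cut $abu$ along $xu$. In the triangle $axu$, the angle at $u$ is at least the angle at $a$, and the angle at $x$ exceeds the old angle at $b$. So $axu$ is good, and by symmetry so is $xbu$.

Use this cut on the non-acute sides and the Delaunay fan on the acute sides. The result is a good mesh on the new vertex set. By (D1), the Delaunay mesh is good as well. ∎

### 3.3 Avoiding Slivers

This subsection concerns periodic inputs. To make a free step at level $\lambda$, take a point $y$ with $D(y)\ge h(y)+\lambda$. Every $x\in B(y,\delta h(y)/3)$ then satisfies the inequality in Definition 2.

Call a vertex *near* if it lies in $B(y,4h(y))$. Call a near vertex *isolated* if no other vertex is within $c_0h(y)$ of it, where $c_0$ is the constant in the proof below. At most $C$ vertices are isolated.

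**Picking rule.** Choose $x\in B(y,\delta h(y)/3)$ at distance at least $c_1h(y)$ from every flat spanned by at most $d$ isolated vertices. Also keep $x$ off every proper flat and every sphere determined by near vertices.

The excluded set consists of boundedly many slabs and a null set. So such a point exists for a suitable $c_1=c_1(\beta,d)\in(0,1)$.

**Lemma 8.** *Let $\sigma\le\sigma_0=c_1/(3d(2\beta)^{d-1})$. Let a complete run lead from $T$ to a subdivision $T'$ with no bad edge. If every face of $T'$ spanned by vertices of $T$ is a thick simplex, then $T'$ is good.*

*Proof.* Let $F'$ be a face whose latest vertex $x$ was inserted by the run, and let $y$ be the point used to pick $x$. Completeness gives $\operatorname{diam}F'\le3h(y)$, so the other vertices of $F'$ were near. By the picking rule, $F'$ is a pyramid with apex $x$ over a face $F$. By induction, all faces are simplices. So Lemma 1, with $\sigma=0$, applies to $T'$.

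Each vertex of $F$ is joined to $x$ by an edge of length at least $h(y)/2$. By Lemma 1(a), no other vertex is within $c_0h(y)$ of it, for a suitable $c_0=c_0(\beta,d)$. So all vertices of $F$ were isolated, and the height of $x$ over $F$ is at least $c_1\ell/3$, where $\ell=\operatorname{diam}F'$.

Edges are always thick. If $F'$ has dimension $k\ge2$, then $\operatorname{diam}F\ge\ell/(2\beta)$. By induction,
$$\operatorname{vol}F'\ge\frac{c_1\ell}{3k}\Big(\frac{\sigma\ell}{2\beta}\Big)^{k-1}\ge(\sigma\ell)^k.\qquad∎$$

In the periodic case, a face of $T'$ spanned by vertices of $T$ is a face of $T$. Lemmas 7 and 8 therefore give the following, for both kinds of input.

**Theorem 9.** *If Algorithm 1 starts from a good Delaunay mesh, then its output is good, for every sizing function.*

## 4. Splicing Two Meshes

### 4.1 The Reference Mesh

Our model is a PRAM with real arithmetic, comparisons and square roots.

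**Lemma 10.** *A complete run for $h_0=\theta f$, starting from the input vertices, can be computed in $\log^{O(1)}\Delta$ time with $\Delta^{O(1)}$ processors. Its output $T_0$ is good and has only clear subsegments. Moreover, $\varphi_{T_0}\ge cf$, $\ |T_0|=O(\Delta^d)$, and $|T_0|\le C\cdot\mathrm{OPT}$.*

*Proof.* Lemmas 6, 8 and 5(d) give the claims about quality and $\varphi_{T_0}$. For every good mesh $T$, Lemma 1(d) gives
$$|T_0|\le C\int_\Omega f^{-d}\le C\int_\Omega\varphi_T^{-d}\le C|T|.$$
This yields both size bounds.

To compute the run, first halve all subsegments that are too long. This takes $O(\log\Delta)$ rounds.

Next lay a grid of spacing $cs$ over $\Omega$. Segments meet at non-acute angles, so every point off the segments sees a grid point, also off the segments, within distance $\delta\theta s/2$. The run is therefore complete once $D\le h_0$ at these grid points.

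In each round, the *candidates* are the grid points $y$ with $D(y)>h_0(y)$. Two candidates conflict if their distance is less than ten times the larger of their $h_0$ values. Choose a maximal independent set [Lub], and make a free step at level $0$ at each member, applying the picking rule in the periodic case. These steps do not affect one another's conditions, so they form a run in any order. Each use of the picking rule is a problem of constant size.

If a candidate $y$ survives a round, a vertex was inserted in $B(y,12h_0(y))$ during that round. Only $O(1)$ free points fit there, so $O(1)$ rounds suffice.

Visibility, shortest paths, $f$, $D$ and the final Delaunay mesh can all be computed within the stated bounds, by exhaustive tests and repeated matrix squaring. ∎

### 4.2 The Splicing Theorem

Let $W$ be a nonempty closed set, the *wall*. We measure Euclidean distance from it in units of local feature size:
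$$U(x)=1+\frac{\operatorname{dist}(x,W)}{f(x)}.$$
Both $f$ and $\operatorname{dist}(\cdot,W)$ are 1-Lipschitz. It follows that
$$\varrho(x,y)\le af(x)\quad\Longrightarrow\quad(1-a)U(y)\le U(x)\le(1+a)U(y).\tag{4}$$
In particular, $U$ varies by at most a constant factor over any simplex of a good mesh. For a mesh $T_i$, let $N_i(a,b)$ be the number of its vertices with $a<U\le b$.

**Theorem 11.** *There is a constant $A\ge2$ with the following property. For every good mesh $T_1$, every wall $W$ and every $t\ge1$, some good mesh contains all simplices of $T_0$ that meet $W$ and has at most*
$$N_1(t,\infty)+A\,N_1(t/A,\,At)+A\,N_0(0,\,At)$$
*vertices.*

*Proof.* By (D1), we may assume that $T_1$ is Delaunay. Put
$$G=\{9t\le U\le21t\},\qquad Z=\{U\le100t\}.$$
If $G$ is empty, then $T_0$ or $T_1$ is the required mesh. Otherwise we refine $T_1$ on $Z$, cut both meshes along $G$, and fill the gap.

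**Step 1: refining.** Apply Algorithm 1 to $T_1$ with
$$h_1=\theta\varphi_{T_1}+\tfrac\delta8\,\varrho(\cdot,Z).$$
By Theorem 9, the result $T_1'$ is good.

For an inserted vertex $v$, the value $\kappa h_1(v)$ is at most the diameter of a simplex of $T_1$ that contains $v$. That diameter is at most $Cf(v)$. So $\varrho(v,Z)\le Cf(v)$, and (4) gives $U(v)\le Ct$.

By Lemma 6, a simplex of $T_1'$ that contains a point $x\in Z$ has circumradius at most $2\theta f(x)$, and subsegments through $x$ are clear. The same holds for $T_0$ at every point. Call these simplices *small*. By (4), $U$ varies by less than 1% over the visible circumball of a small simplex.

**Step 2: cutting.** Let $V_2$ consist of the vertices of $T_0$ with $U<10t$, the vertices of $T_1'$ with $U>20t$, and all input vertices. We *retain* the simplices of $T_0$ that meet $\{U<9t\}$ and the simplices of $T_1'$ that meet $\{U>21t\}$.

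The visible circumball of a retained simplex of $T_0$ lies in $\{U<10t\}$.

We claim that the visible circumball of a retained simplex $\tau$ of $T_1'$ lies in $\{U>20t\}$. Suppose it contains a point $z$ with $U(z)\le20t$. Walk to $z$ from a generic interior point of $\tau$ with $U>21t$. The walk passes a point with $U=20.5t$, and the simplex there is small. By (D4), $z$ lies in the visible circumball of that simplex. This is a contradiction.

So every retained simplex is Delaunay for $V_2$. Let $T_2$ be a Delaunay mesh of $V_2$ that contains them all. Its other cells lie in $G$.

By (4), a ball about $x$ that contains a point with $U<10t$ and a point with $U>20t$ has radius at least $f(x)/3$. Hence
$$\varphi_{T_2}\ge\tfrac13\min\{\varphi_{T_0},\varphi_{T_1'}\}.\tag{5}$$

**Step 3: filling.** Apply Algorithm 1 to $T_2$ with
$$h_2=\theta\varphi_{T_2}+\tfrac\delta2\,\varrho(\cdot,G),$$
and call the result $T_3$.

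*Every inserted vertex has $4t\le U\le50t$.* Let $x$ be a point outside this range. Put $i=0$ if $U(x)<4t$, and $i=1$ otherwise. By (4), $\varrho(x,G)\ge f(x)/2$. Since $\theta=\delta/16$ and $G\subseteq Z$,
$$h_i(x)\le\tfrac\delta4\,\varrho(x,G)\le\tfrac12h_2(x).$$

The run for $h_i$ was complete. So if $x$ is off the segments, it sees a vertex of that run's output within distance $(1+\delta)h_i(x)$. This distance is less than $\varrho(x,G)$, so the vertex belongs to $V_2$. Thus $x$ cannot be inserted as a free point. If $x$ is on a segment, the subsegment of $T_2$ through $x$ has length at most $2\kappa h_i(x)/(1-\delta)<2\kappa h_2(x)$. Thus $x$ cannot be inserted as a midpoint.

The simplices of $T_0$ that meet $W$ have $U<2$ on their visible circumballs. They therefore survive in $T_3$.

*The mesh $T_3$ is good.* Consider a subsegment of $T_2$ that gets split and is not contained in $G$. It belongs to a retained triangle, and its midpoint is in $Z$. So it was clear in $T_0$ or in $T_1'$. By (4), $V_2$ agrees with the vertex set of that mesh at all points close enough to encroach it. Hence it is clear in $T_2$.

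By Lemma 5(b), every split in Step 3 is therefore a split of a clear subsegment or has its midpoint in $G$. The bad edges of $T_2$ lie in $G$. So by Lemma 7, every bad edge has an endpoint in $G$ at all times.

But $h_2=\theta\varphi_{T_2}$ on $G$. By Lemma 6, all cells of $T_3$ that meet $G$ have ratio at most $\beta$. Hence $T_3$ has no bad edge.

In the periodic case, a face of $T_3$ spanned by points of $V_2$ is a face of a retained simplex or lies in $G$. In the second case it is a single vertex, by Lemma 6. So Lemma 8 shows that $T_3$ is good.

**Step 4: counting.** The vertices inherited from $T_0$ and $T_1$ number at most $N_0(0,20t)+N_1(20t,\infty)$. All other vertices of $T_3$ lie in $Y=\{4t\le U\le Ct\}$.

Lemma 5(d) and (5) give $\varphi_{T_3}\ge c\min\{\varphi_{T_0},\varphi_{T_1}\}$. By Lemma 1(d), the number of vertices of $T_3$ in $Y$ is at most
$$C\int_{Y^+}\big(\varphi_{T_0}^{-d}+\varphi_{T_1}^{-d}\big)\le C\,N_0(ct,Ct)+C\,N_1(ct,Ct).$$
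Taking $A$ large enough completes the proof. ∎

## 5. Parallel Approximation Scheme

### 5.1 The Algorithm

Let $q$ be the least power of two with $q\ge\Delta$. A *shift* is a point of $(L/q)\mathbb Z^d\cap[0,L)^d$. Translate the grid of side $L$ by a shift. Then recursively divide every half-open cell that contains more than $K$ vertices of $T_0$ into $2^d$ children. The parameter $K$ is chosen below.

The wall $W$ is the union of the boundaries of the leaves. The simplices of $T_0$ that meet $W$ are *frozen*. The remaining simplices inside one leaf form a *piece*, which has at most $K$ vertices. A *filling* of a piece is a set of simplices that gives a good mesh when substituted for the piece in $T_0$.

Different pieces are disjoint, and goodness can be tested on single simplices and on pairs that share a facet. So fillings of different pieces can be combined freely. Every good mesh that contains the frozen simplices arises in this way.

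> **Algorithm 2: Parallel Near-Minimum Meshing**
>
> **Input:** a domain and a number $0<\varepsilon\le1/2$.
>
> 1. Compute $T_0$.
> 2. If $|T_0|\le K$, treat $\Omega$ as a single piece and return a filling with the fewest vertices.
> 3. Otherwise, for all shifts and all pieces in parallel, find a filling with the fewest vertices.
> 4. Return the smallest of the meshes obtained for the different shifts.

**Theorem 12.** *Let the input be a planar domain with $\beta>\sqrt2$, or a periodic point set in fixed dimension with $\beta>1$ and $0\le\sigma\le\sigma_0$. For a suitable $K=\varepsilon^{-O(1)}\log\Delta$, Algorithm 2 returns a good mesh with at most $(1+\varepsilon)\mathrm{OPT}$ vertices. It takes $(\varepsilon^{-1}\log\Delta)^{O(1)}$ parallel time and $\Delta^{\varepsilon^{-O(1)}}$ work. The vertex coordinates are returned exactly, as real algebraic numbers over the input.*

*Proof.* If $|T_0|\le K$, the output is optimal. Otherwise, take $t=\varepsilon^{-O(1)}$ from Lemma 13. For each shift, the algorithm finds the smallest good mesh that contains the frozen simplices. By Lemma 13, this mesh has at most $(1+\varepsilon/2)\mathrm{OPT}+A\,N_0(0,t)$ vertices.

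Apply Lemma 14 with $\eta=c\varepsilon$; this fixes $K$. Since $|T_0|\le C\cdot\mathrm{OPT}$, some shift has $A\,N_0(0,t)\le\varepsilon\,\mathrm{OPT}/2$. This gives the size bound.

There are $O(\Delta^d)$ shifts, and $O(\Delta^d)$ pieces for each. Lemmas 10 and 15 give the time and work bounds. ∎

### 5.2 The Cost of the Walls

An optimal mesh may have many vertices near the wall. The next lemma chooses the cut so that the vertices we discard pay for the splice.

**Lemma 13.** *There is $t=\varepsilon^{-O(1)}$ such that, for every wall, some good mesh contains the frozen simplices and has at most $(1+\varepsilon/2)\mathrm{OPT}+A\,N_0(0,t)$ vertices.*

*Proof.* Let $T_1$ be optimal and put $a_j=N_1(0,A^j)$. Choose $J=O(\log(1/\varepsilon))$ with $A(1+1/A)^{-J}\le\varepsilon/2$, and let $t=A^{2J+2}$.

For each $j\in\{1,3,\dots,2J+1\}$, Theorem 11 with parameter $A^j$ gives a mesh of size at most
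$$\mathrm{OPT}-a_{j-1}+A(a_{j+1}-a_{j-1})+A\,N_0(0,t).$$
If $a_{j+1}\le(1+1/A)a_{j-1}$ for one of these $j$, we are done. Otherwise
$$a_2\le(1+1/A)^{-J}a_{2J+2}\le\frac{\varepsilon\,\mathrm{OPT}}{2A},$$
and $j=1$ gives the claim. ∎

**Lemma 14.** *Let $t\ge1$ and $0<\eta<1$. Put $K=\lceil C(t/\eta)^d\eta^{-1}\log\Delta\rceil$, with $C$ large enough. If $|T_0|>K$, then the average of $N_0(0,t)$ over all shifts is at most $(3d+1)\eta|T_0|$.*

*Proof.* Recall that $\varphi_{T_0}\ge cf$. By Lemma 1(c), cells of side at most $s$ are never divided. On each of the $O(\log\Delta)$ higher levels, at most $|T_0|/K$ cells are divided. So $O(|T_0|\log\Delta/K)$ leaves meet $\Omega$.

Let $v$ be a vertex of $T_0$ with $U(v)\le t$, and let $Q$ be its leaf. Then $v$ is within distance $tf(v)$ of $\partial Q$. Put $\ell(v)=tf(v)/\eta$.

Suppose the side of $Q$ is at least $\ell(v)$. Then $v$ is within distance $tf(v)$ of a hyperplane of the grid whose side lies in $[\ell(v),2\ell(v))$. For a fixed $v$, this happens for at most a fraction $3d\eta$ of the shifts.

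Otherwise $f(v)$ exceeds $\eta/t$ times the side of $Q$. By Lemma 1(c), each leaf contains $O((t/\eta)^d)$ such vertices. By the choice of $K$, they number at most $\eta|T_0|$ in total. ∎

### 5.3 Solving the Pieces

We use the following result of Renegar [Ren]; see also [BPR]. Given a real polynomial of bounded degree in $k$ variables, one can decide whether it has a real zero, and compute an algebraic description of one, with $2^{O(k)}$ work in $k^{O(1)}$ parallel time.

Trying all labeled triangulations of a piece would cost $K^{\Theta(K)}$, which is not polynomial in $\Delta$. We avoid this by describing each filling with $O(K)$ bits.

**Lemma 15.** *A filling of a piece $\Pi$ with the fewest vertices can be found with $2^{O(K)}$ work in $K^{O(1)}$ parallel time.*

*Proof.* The piece is its own filling, so it suffices to consider fillings with at most $K$ vertices. Let $T$ be the good mesh obtained from one.

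For each vertex $v$ of the filling, take the dyadic grid cells that contain $v$ and have side in $(\varphi_T(v)/4,\ f(v)/2]$. Call the smallest of them the *address* of $v$. All these cells form a forest. Its roots come from a known set of $O(K)$ cells, since each simplex of $T_0$ has diameter comparable to $f$.

We claim that the forest has $O(K)$ nodes. To a node of side $\ell$ that arises from $v$, assign the ball $B(v,\ell)$. This ball has volume at least $c\ell^d$, and $\varphi_T\le5\ell$ on it. Each point lies in $O(1)$ assigned balls of each radius. Summing over the radii, the number of nodes is at most $C\int_X\varphi_T^{-d}$, where $X$ is the union of the balls. The set $X$ meets $O(K)$ simplices of the filling and, by packing, $O(K)$ simplices of $T_0$. Lemma 1(d) proves the claim.

The *sketch* of the filling records the following data.

- The forest, and the number of vertices at each address.
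- The oriented simplices.
- For each vertex, whether it is an input vertex, a frozen vertex or a point of a segment, and which one.

Each address holds $O(1)$ vertices. Adjacent vertices have addresses of comparable side, a bounded number of sides apart. By packing, each label has $O(1)$ possible values. So a sketch takes $O(K)$ bits, and we can list all sketches in parallel.

Discard a sketch unless it meets three conditions. It must contain all input vertices in $\Pi$ and all facets that $\Pi$ shares with frozen simplices, correctly oriented. It must represent each part of a segment in $\Pi$ by a path of edges. Each other facet not on $\partial\Omega$ must occur in exactly two simplices, with opposite orientations.

For each remaining sketch, take the vertex coordinates as unknowns and impose these conditions.

- Labeled vertices are in their places, and each path runs along its segment in order.
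- The simplices are positively oriented, and their volumes sum to that of $\Pi$.
- The quality inequalities hold.
- In the periodic case, each facet is strictly locally Delaunay, including those shared with frozen simplices.

Every filling with this sketch solves the system. Conversely, matched facets, positive orientations and the volume condition force any solution to cover $\Pi$ exactly once and face to face. This is the usual degree argument; see [DRS, Section 4.5]. So every solution is a filling.

The system has $O(K)$ conditions of bounded degree. Replace $P\ge0$ by $P=z^2$ and $P>0$ by $z^2P=1$, with a new variable each time, and sum the squares of all the equations. This gives one polynomial of bounded degree in $O(K)$ variables. Apply the result quoted above, and keep a solvable sketch with the fewest vertices. ∎

## 6. Hardness of Exact Minimization

We now show that $\varepsilon$ cannot be taken to be zero unless P = NP. The reduction uses chains of disks, in the manner of [FPT], and the description of bad edges by empty disks in [HÜ].

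**Theorem 16.** *For every fixed rational $\beta\ge1000$, computing $\mathrm{OPT}$ is NP-hard for planar domains. This holds even for a square containing isolated rational points, with $L/s$ polynomially bounded.*

*Proof.* Vertex cover is NP-hard for planar graphs of maximum degree three [GJ]. Draw such a graph with disjoint axis-parallel paths on a grid of polynomial size [Val], and scale the grid spacing to $100\beta$.

Divide each grid edge of the drawing into 68 or 69 equal *links*, so that each edge of the graph becomes an odd number of links. Call the subdivided graph $\Gamma$. Subdividing an edge twice raises the vertex cover number by one. So it is NP-hard to compute the vertex cover number $\operatorname{vc}(\Gamma)$.

*Construction.* Links have length between $1.4\beta$ and $1.5\beta$. Let $z_e$ be the midpoint of the link $e$, and let $O_e$ be the disk of radius $\beta+3$ about $z_e$. Links with no common endpoint have midpoints at least $2.2\beta$ apart, so their disks are disjoint.

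Each link has an endpoint that is not a grid point. Let $n_e$ be a unit vector with component $3/5$ toward that endpoint and component $4/5$ across the link. The point $z_e+\beta n_e$ is at distance at least $1.1\beta$ from every other midpoint. Centered at this point, place a *special pair* of input points at distance $1$ from each other, perpendicular to $n_e$.

Enclose the drawing in a square with margin at least $100\beta$, and put input vertices along its boundary at spacing $10$. Then greedily add integer points of the square that lie outside all the disks $O_e$ and are at distance at least $10$ from all earlier points. Let $n$ be the total number of input points.

Only special pairs are closer than $10$. Every point of the square at distance more than $1$ from all the $O_e$ has an input point within distance $11$. The disks $O_e$ stay within $2\beta$ of the grid lines. So every disk of radius $10\beta$ centered in the square contains an input point.

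We show that $\mathrm{OPT}=n+\operatorname{vc}(\Gamma)$.

*Lower bound.* Take a good mesh. For a link $e$, consider the open disk of radius $\beta+1$ whose boundary passes through the special pair and whose center is on the side of $z_e$. It lies in $O_e$ and contains no input point.

If it contained no vertex at all, some Delaunay mesh on the same vertices would have a triangle with an edge of length $1$ and circumradius at least $\beta+1$. This contradicts (D1). So each $O_e$ contains an added vertex.

The links whose disks contain a given point are pairwise adjacent. Since $\Gamma$ has no triangles, they have a common endpoint. Hence at least $\operatorname{vc}(\Gamma)$ vertices were added.

*Upper bound.* Add the points of a minimum vertex cover of $\Gamma$, and take the Delaunay mesh. The new points are at distance at least $10$ from all other points. No subsegment is encroached, so all circumcenters lie in the square. Hence all circumradii are less than $10\beta$, and only a special pair could form a bad edge.

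To rule this out, it suffices to find a vertex in each of the two disks of radius $\beta$ through the pair, on the same side of the pair as the disk's center. The inner disk contains the chosen endpoint of $e$, which is within $0.75\beta$ of $z_e$. The outer disk contains the input point that lies within $11$ of $z_e+(\beta+20)n_e$. So the mesh is good. ∎

## 7. Discussion

When $L/s$ is polynomially bounded, minimum-size quality meshing admits an approximation scheme with polylogarithmic parallel time, and the exact planar problem is NP-hard. The scheme does not relax the quality bound.

In the plane, the number of triangles is twice the number of interior vertices, plus the number of boundary vertices, plus a constant of the domain. Using these weights in Theorem 11 and Lemma 13 gives the same scheme for the number of triangles.

The work is polynomial in $L/s$, but not in $\log(L/s)$. The reason is that a sizing function must vary slowly. Refining a steeply graded mesh at one scale can force refinement at all larger scales around it. Our pieces have size proportional to $\log\Delta$ in order to pay for this.

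Theorem 11 may be useful in other settings. It joins meshes that were built independently, with no loss of quality, at a cost proportional to the number of vertices near the interface.

We close with three conjectures.

- There is a $(1+\varepsilon)$-approximation whose work, for fixed $\varepsilon$, is nearly linear in the output size for every value of $L/s$.
- The planar scheme extends to every $\alpha<30^\circ$ and to all inputs whose angles are at least $\alpha$.
- The scheme extends to piecewise linear complexes in three dimensions. The main missing ingredient is an analogue of Lemma 7(iii) for facets.
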